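# The Macdonald kernel and the free edge of Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski obtained the Macdonald kernel by degenerating the matrix Whittaker kernel, and asked whether it has any connection with random matrices. We prove that it is a universal edge limit of Hermitian one-matrix models. In these models the potential is created by a background charge spread over an interval, with no walls at its ends.

For a neutral system, the eigenvalues outside the interval converge to the $\alpha$-coordinates of a spectral measure of the group $U(\infty)$. A slowly growing excess of background charge gives the Macdonald kernel with $z=5/12$, $z'=1/12$. Intermediate scales give the tail kernel of the infinite symmetric group. None of these limits depends on the density of the background, and the probability that no eigenvalue passes the edge has the universal exponent $5/144$.

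For the arcsine background we also treat every inverse temperature $\beta$. The number of outliers is of order $\log^2 n$ for $\beta<2$, of order $\log n$ for $\beta=2$, and bounded in probability for $\beta>2$.

**Contents**

Introduction
1. A model
2. The limit of the Christoffel–Darboux kernels
3. Main result
4. The number of outliers
5. Other temperatures

References

## Introduction

This paper takes up a question from the work of Borodin and Olshanski on harmonic analysis on big groups. The spectral measures of that theory give point processes with correlation functions $\det[K(x_i,x_j)]$. For the infinite symmetric group, $K$ is the matrix Whittaker kernel, which has two parameters $z,z'$. Write $\mu=(z-z')/2$.

Two limits of this kernel were computed in [P.V]. Among their diagonal blocks are the *tail kernel*
$$
K^{\rm tail}(x,y)=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin2\pi\mu}\,\frac{(x/y)^\mu-(x/y)^{-\mu}}{x-y}\tag{0.1}
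$$
and the *Macdonald kernel*
$$
K^{\rm Mac}(x,y)=\frac{4\sin\pi z\,\sin\pi z'}{\pi^2}\,\frac{B(x)\,yB'(y)-xB'(x)\,B(y)}{x-y},\qquad B(x)=K_{2\mu}(2\sqrt x).\tag{0.2}
$$
Here $x,y>0$. The second kernel resembles the Bessel kernel of the hard edge, and Olshanski asked whether it too is related to random matrix ensembles.

Our purpose is to show that it is, and that the same ensembles produce (0.1) and the hypergeometric kernel of $U(\infty)$ found in [BO]. Let $\nu$ be a probability measure on $[-1,0]$ whose density has power behavior at the endpoints and is otherwise bounded away from $0$ and $\infty$. On Hermitian matrices $H$ of order $n$ consider the distribution
$$
\text{const}\cdot e^{-2(n+M)\operatorname{tr}U(H)}\,dH,\qquad U(x)=\int\log|x-t|\,d\nu(t),\qquad M\ge0.\tag{0.3}
$$
This is Dyson's log-gas on a background of total charge $n+M$. The particles can leave the background, so we speak of a *free edge*, and we call the eigenvalues outside $[-1,0]$ *outliers*. Let $\ell$ denote the order of the spacing of eigenvalues at the edge $0$. We prove the following, for every such $\nu$.

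* For $M=0$ the outliers converge to the configuration $\{\alpha_i^+\}\cup\{-1-\alpha_i^-\}$ distributed by the spectral measure of $U(\infty)$ with parameters $(\frac5{12},\frac1{12},-\frac5{12},-\frac1{12})$.
* If $M\to\infty$ slowly enough (see (1.4)), the positive outliers multiplied by $M^2$ converge to the process with kernel (0.2), where $z=\frac5{12}$, $z'=\frac1{12}$.
* On every scale between $\ell$ and $(1+M)^{-2}$ the limit kernel is (0.1), with the same $z,z'$.
* For fixed $M$, the probability that no eigenvalue is positive is $\ell^{5/144+o(1)}$.

In section 1 we introduce a slightly larger family of ensembles. Its extra parameters allow us to reach all Macdonald kernels.

Section 2 contains the analytic part of the argument (Theorem 2.4). The spaces of weighted polynomials converge to a Hardy space of the slit plane, whose norm involves the two banks of the slit as well as the rest of the real line.

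In section 3 we compute the reproducing kernel of this space and obtain the main result (Theorem 3.3). For the ensemble (0.3), the index $\mu=1/6$ is the root of $2\cos2\pi\mu=1$.

Section 4 deals with the number of outliers: its generating function and its central limit theorem.

In section 5 we replace the exponent $2$ by an arbitrary $\beta>0$, for the arcsine background only. The number of outliers changes its order at $\beta=2$, so the kernels above describe a critical point of the log-gas.

Let us indicate the closest earlier work. In [BO] the hypergeometric kernel is derived from a densely packed log-gas on a lattice, with a special weight. The Macdonald kernel has reappeared in connection with Painlevé equations [L] and strict partitions [Pe]. Kernels of the form (0.1) with imaginary $\mu$ occur as approximations in the $q$-ensembles of [MCIN].

Outliers of weakly confined *planar* Coulomb gases are studied in [SY], [BuG], [BGNW]. There the limit is a Bergman process. The plan of identifying the limit as a space of holomorphic functions, and approximating its elements by polynomials, is that of [BGNW]. Strong asymptotics for varying weights carried by an interval are given in [T], [DY], and we borrow from [T] the discretization of a potential by centres of mass. In our case the variational equality of the equilibrium problem holds on the whole line, and the part of the weight outside the interval changes the limit.

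## 1. A model

The letters $C,c$ denote positive constants independent of $n$. For a real measure $\sigma$ with compact support in $\mathbb R$ put
$$
g^\sigma(x)=\int\log(x-t)\,d\sigma(t),\qquad U^\sigma=\operatorname{Re}g^\sigma,\qquad \Phi^\sigma(x)=-\sigma((x,\infty)).
$$
Subscripts $\pm$ denote boundary values on $\mathbb R$ from above and below. Thus $g^\sigma_\pm=U^\sigma\mp i\pi\Phi^\sigma$.

Let $E=[-1,0]$, and let $\nu$ be a probability measure on $E$ with density
$$
\rho(x)=r(x)\,|x|^{\gamma-1}(1+x)^{\gamma'-1},\qquad \gamma,\gamma'>0.\tag{1.1}
$$
The function $r$ is measurable, is bounded away from $0$ and $\infty$, and has a limit $r(0)$ at $0$. Fix $\tau>0$, $\tau'\ge0$, and a continuous positive function $W$ of period $1$ and mean $1$. Let $M=M_n\ge0$ and $N=n+M$. We study the unitarily invariant ensemble with eigenvalue density
$$
\text{const}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^n v(x_i)e^{-2NU^\nu(x_i)},\qquad
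v(x)=\begin{cases}\tau,&x>0,\\ W(N\Phi^\nu(x)),&x\in E,\\ \tau',&x<-1.\end{cases}\tag{1.2}
$$

Put $\kappa=\int_0^1W(y)e^{-2\pi iy}dy$, so that $|\kappa|<1$. Define $a\in(0,\frac12)$, $\mu\in[0,a)\cup i\mathbb R_+$ and $z,z'$ by
$$
\cos2\pi a=-\operatorname{Re}\kappa,\qquad 2\cos2\pi\mu=\tau+2\cos2\pi a,\qquad z=a+\mu,\quad z'=a-\mu.\tag{1.3}
$$
Then $\tau=4\sin\pi z\sin\pi z'$. The *basic case* (0.3) is $v\equiv1$. It has $a=\frac14$ and $\mu=\frac16$.

Set $\ell=N^{-1/\gamma}$ and $\ell'=N^{-1/\gamma'}$. We always assume that
$$
\varepsilon_n:=M\bigl(\sqrt\ell+\sqrt{\ell'}+N^{-1}\bigr)\to0.\tag{1.4}
$$
For the semicircle law this means $M=o(n^{1/3})$, and for the uniform law $M=o(n^{1/2})$.

Let $\omega$ be the arcsine law on $E$, and put
$$
\zeta(x)=\tfrac14e^{-g^\omega(x)}=(\sqrt{1+x}-\sqrt x)^2 .
$$
We have $|\zeta|=1$ on $E$ and $|\zeta|<1$ elsewhere. The first proposition moves the excess charge into the weight.

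**Proposition 1.1.** *For large $n$ there is a measure $\sigma_n$ of mass $n$ on $E$ such that the weight in (1.2) is proportional to $v_ne^{-2U^{\sigma_n}}$ and, uniformly,*
$$
\frac{d\sigma_n}{d\nu}=N(1+O(\varepsilon_n)),\qquad N\Phi^\nu=\Phi^{\sigma_n}+M\Phi^\omega+O(\varepsilon_n),\qquad v_n=v\,|\zeta|^{2M}(1+O(\varepsilon_n)).
$$

*Proof.* On each of the intervals $[-\ell,0]$ and $[-1,-1+\ell']$, replace $M\omega$ by the multiple of $\nu$ with the same mass. Call the result $\omega_n$. These intervals have $N\nu$-mass of order $1$ and $M\omega$-mass $O(\varepsilon_n)$. Between them
$$
\frac{d(M\omega)}{d(N\nu)}\le \frac{CM}{N}\,|x|^{1/2-\gamma}(1+x)^{1/2-\gamma'}\le C\varepsilon_n .
$$
Hence $d\omega_n/d(N\nu)=O(\varepsilon_n)$ on all of $E$, and $\Phi^{\omega_n}-M\Phi^\omega=O(\varepsilon_n)$.

After an end interval is rescaled to unit length and unit mass, the old and the new densities are bounded by a fixed integrable power. Therefore $U^{\omega_n}-MU^\omega=O(\varepsilon_n)$ on $\mathbb R$. Take $\sigma_n=N\nu-\omega_n$ and $v_n=16^{-M}ve^{-2U^{\omega_n}}$. $\square$

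For a closed interval or half-line $D$, let $\mathcal H(D)$ be the Hilbert space of Cauchy integrals
$$
f(x)=(\mathcal Cj)(x)=\frac1{2\pi i}\int_D\frac{j(t)\,dt}{t-x},\qquad \|f\|=\|j\|_{L^2(D)}.
$$
Equivalently, $f$ is holomorphic off $D$ and belongs to the Hardy spaces $H^2_\pm$ of both half-planes. We have $j=f_+-f_-$ and
$$
\|f\|^2=\|f_+\|^2_{L^2(\mathbb R)}+\|f_-\|^2_{L^2(\mathbb R)},\qquad |f(x)|^2\le\|f\|^2\int_D\frac{dt}{|t-x|^2}.\tag{1.5}
$$

**Proposition 1.2.** *Let $\sigma$ be a positive measure of mass $n$ on a compact interval $D$, with potential bounded on $D$. For a polynomial $p$ of degree less than $n$ put $u=pe^{-U^\sigma}$ and $f=pe^{-g^\sigma}$. Then $f\in\mathcal H(D)$ and*
$$
f_\pm=ue^{\pm i\pi\Phi^\sigma},\qquad \|f\|^2=2\|u\|^2_{L^2(\mathbb R)}\le4\|u\|_{L^2(D)}^2 .
$$

*Proof.* Since $n$ is an integer, $f$ is single-valued off $D$. It is bounded and is $O(1/x)$ at infinity, so it lies in $\mathcal H(D)$. Its jump is $2iu\sin\pi\Phi^\sigma$. Now use (1.5). $\square$

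We call $f$ the *companion* of the weighted polynomial $u$. Let $p_k$ be the orthonormal polynomials of the weight $v_ne^{-2U^{\sigma_n}}$, and put
$$
S_n(x,y)=e^{-g^{\sigma_n}(x)-g^{\sigma_n}(y)}\sum_{k<n}p_k(x)p_k(y),\qquad K_n(x,y)=\sqrt{v_n(x)v_n(y)}\,S_n(x,y).\tag{1.6}
$$
On $\mathbb R\setminus E$ the kernel $K_n$ is the usual correlation kernel of the eigenvalues, up to conjugation by a sign.

**Corollary 1.3.** *The norm of $K_n$ in $L^2(\mathbb R_+)$ is at most $1-c$, and*
$$
K_n(y,y)\le C\min\Bigl(\frac1\ell,\ \frac1y,\ \frac1{(1+M)^2y^2}\Bigr),\qquad y>0.\tag{1.7}
$$

*Proof.* Proposition 1.2 gives $\int_{\mathbb R_+}|u|^2v_n\le C\int_E|u|^2v_n$, which is the first claim.

The number $S_n(y,y)$ is the maximum of $|f(y)|^2$ under the condition $\int|u|^2v_n\le1$, and this condition forces $\|f\|\le C$. By (1.5),
$$
K_n(y,y)\le \frac{C\zeta(y)^{2M}}{y(1+y)}.
$$
Since $\zeta(y)^{-M}\ge1+2M\sqrt y$ for $M\ge1$, the last two bounds follow.

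Now let $y\le\ell$, and let $\sigma'$ be the restriction of $\sigma_n$ to $[-3\ell,0]$. Its density is at most $C\ell^{-\gamma}|x|^{\gamma-1}$, so $U^{\sigma'}$ oscillates by $O(1)$ in the disc $|x|<3\ell$. The function $fe^{g^{\sigma'}}$ is holomorphic in this disc. The mean value inequality gives
$$
|f(y)|^2\le C\ell^{-2}\iint_{|x-y|<\ell}|f|^2\le C\ell^{-1}\|f\|^2.\qquad\square
$$

## 2. The limit of the Christoffel–Darboux kernels

To treat all scales at once we use a more general setting. Let $D_n=[-R_n,0]$. Either $R_n=1$ for all $n$ and $D=[-1,0]$, or $R_n\to\infty$ and $D=(-\infty,0]$. Let $\sigma_n=\rho_n\,dx$ be a positive measure of mass $n$ on $D_n$, let $\Phi_n=\Phi^{\sigma_n}$, and let $v_n$ be a weight on $\mathbb R$. We make three assumptions.

**(A)** $\sigma_n(I)\le C\sigma_n(I')$ for adjacent intervals $I,I'\subset D_n$ of equal length.

**(B)** For some $\Lambda_n\to\infty$, the functions $\rho_n/\Lambda_n$ converge in $L^1_{\rm loc}(D)$ to a function $\rho_\infty$ that is positive almost everywhere.

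**(C)** $0\le v_n\le C$ on $\mathbb R$, and $v_n\ge c$ on $D_n$. Off $D$ we have $v_n\to v_\infty$ pointwise. On $D$ we have $v_n(x)-V(x,\Phi_n(x))\to0$ pointwise, where $V(x,y)$ is continuous, has period $1$ in $y$, and satisfies $c\le V\le C$.

The doubling property (A) has a standard consequence. There is $\delta>0$ such that, for intervals $I\subset J\subset D_n$,
$$
\frac{|I|}{|J|}\le C\Bigl(\frac{\sigma_n(I)}{\sigma_n(J)}\Bigr)^\delta,\qquad \frac{\sigma_n(I)}{\sigma_n(J)}\le C\Bigl(\frac{|I|}{|J|}\Bigr)^\delta.\tag{2.1}
$$
From (B) and the continuity of translations in $L^1$ we get, for compact $J\subset\operatorname{int}D$ and $T>0$,
$$
\int_J\int_{-T}^T\bigl|\Lambda_n^{-1}\rho_n(x+t/\Lambda_n)-\rho_\infty(x)\bigr|\,dt\,dx\to0.\tag{2.2}
$$

**Proposition 2.1.** *Let $\chi\in L^2(D)$ and $k\ge1$. The functions $\chi_n=\chi e^{2\pi ik\Phi_n}$ tend weakly to $0$ in $L^2(\mathbb R)$, and their distance from $H^2_+$ tends to $0$.*

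*Proof.* By (2.2), for each real $t$,
$$
\int\chi_n(x+t/\Lambda_n)\overline{\chi_n(x)}\,dx\to\int|\chi|^2e^{2\pi ikt\rho_\infty}\,dx .
$$
The left side is the Fourier transform of the measure $(2\pi)^{-1}\Lambda_n|\widehat\chi_n(\Lambda_n\xi)|^2d\xi$. By Lévy's continuity theorem this measure converges weakly to the image of $|\chi|^2dx$ under $2\pi k\rho_\infty$. The image gives no mass to $(-\infty,0]$. Hence $\int_{-\infty}^A|\widehat\chi_n|^2\to0$ for every $A$, which proves both claims. $\square$

**Proposition 2.2.** *Let $m_n$ be measures of integer mass on $D_n$ satisfying* (A) *and* (B). *Cut $D_n$ into intervals of mass $1$, called cells. Let $p_n$ be the monic polynomial whose zeros are the centres of mass of the cells, and let $q_n=p_ne^{-U^{m_n}}$. Then $|q_n|\le C$ on $\mathbb R$, and*
$$
q_n-(1+\mathbf 1_D)\cos\pi\Phi^{m_n}\to0\quad\text{locally in measure.}
$$

*Proof.* Fix $x\in\mathbb R$. Number the cells $I_k$ in order, so that $I_0$ is nearest to $x$, and let $x_k$ be their centres of mass. Then
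$$
\log|q_n(x)|=\sum_ke_k,\qquad e_k=\int_{I_k}\log\frac{|x-x_k|}{|x-t|}\,dm_n(t).
$$
Let $J_k$ be the union of the cells with indices between $0$ and $k$. For $|k|\ge2$, the cells lying strictly between $I_0$ and $I_k$ carry at least a third of the mass of $J_k$. So $\operatorname{dist}(x,I_k)\ge c|J_k|$ by (2.1). In the Taylor expansion about $x_k$ the linear term integrates to zero, and therefore
$$
|e_k|\le C\frac{|I_k|^2}{|J_k|^2}\le C|k|^{-\delta}\frac{|I_k|}{|J_k|}.
$$
By (2.1) the lengths $|J_k|$ are comparable within each dyadic block of indices. Summing over the blocks gives
$$
\sum_{|k|\ge K}|e_k|\le CK^{-\delta},\qquad K\ge2.\tag{2.3}
$$
Each of the remaining terms is bounded above. This is clear if $\operatorname{dist}(x,I_k)\ge|I_k|$. Otherwise $|x-x_k|\le2|I_k|$, and the second inequality in (2.1) applies. Thus $|q_n|\le C$.

If $x\notin D$, each cell with a fixed index shrinks to an endpoint of $D$, by (B). Hence $e_k\to0$, and $|q_n(x)|\to1$ by (2.3). The sign of $q_n(x)$ is $\cos\pi\Phi^{m_n}(x)$.

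On $D$ it suffices to argue along subsequences. So we may assume that the inner integral in (2.2), written for $m_n$, tends to zero for almost every $x$ and all $T$. Near such an $x$ use the coordinate
$$
t\mapsto\Phi^{m_n}(x)+\Lambda_n\rho_\infty(x)(t-x).
$$
On the cells with $|k|\le K$, the measure $m_n$ now differs from Lebesgue measure by $o(1)$ in total variation. The endpoints of these cells differ by $o(1)$ from integers, and the zeros from half-integers. The logarithmic singularity is uniformly integrable by (2.1).

For the exact lattice, the product formula for the cosine and Stirling's formula give
$$
\sum_{k\in\mathbb Z}\Bigl(\log|y-k-\tfrac12|-\int_k^{k+1}\log|y-t|\,dt\Bigr)=\log|2\cos\pi y| .
$$
Let $n\to\infty$ and then $K\to\infty$, using (2.3). We obtain $|q_n(x)|-2|\cos\pi\Phi^{m_n}(x)|\to0$. Counting the zeros to the right of $x$ removes the absolute values. $\square$

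Let $\mathcal U_n$ be the space of functions $pe^{-U^{\sigma_n}}$ with $\deg p<n$. Define uniformly bounded operators $T_n:\mathcal H(D)\to L^2(\mathbb R)$ by
$$
T_nh=h_+e^{-i\pi\Phi_n}+h_-e^{i\pi\Phi_n}\ \text{ on }D,\qquad T_nh=he^{-i\pi\Phi_n}\ \text{ off }D .
$$

**Proposition 2.3.** *For every $h\in\mathcal H(D)$, the distance in $L^2(\mathbb R)$ from $T_nh$ to $\mathcal U_n$ tends to zero.*

*Proof.* The functions $h$ with this property form a closed subspace $\mathcal A$.

*Step 1: Exponentials.* Let $\eta=b\rho_\infty\,dx$ have total mass $-1$, where $b$ is real, bounded and compactly supported in $\operatorname{int}D$. We show that $h=e^{g^\eta}$ belongs to $\mathcal A$.

Put $\eta_n=\theta_nb\,\sigma_n/\Lambda_n$, with $\theta_n\to1$ chosen to make the mass equal to $-1$. Then $\eta_n\to\eta$ in total variation, and $|\eta_n|(I)\le C|I|^\delta$ for all intervals $I$, by (2.1). Hence $U^{\eta_n}\to U^\eta$ and $\Phi^{\eta_n}\to\Phi^\eta$ pointwise. Moreover
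$$
U^{\eta_n}(x)=-\log(1+|x|)+O(1)
$$
uniformly in the plane, and the same holds for $U^\eta$. In particular $h\in\mathcal H(D)$.

The measures $m_n=\sigma_n+\eta_n=(1+O(1/\Lambda_n))\sigma_n$ have mass $n-1$ and satisfy (A) and (B). With $q_n$ as in Proposition 2.2, the function $e^{U^{\eta_n}}q_n$ belongs to $\mathcal U_n$. On the other hand,
$$
T_nh=(1+\mathbf 1_D)\,e^{U^\eta}\cos\pi(\Phi_n+\Phi^\eta).
$$
The difference tends to zero locally in measure and is at most $C/(1+|x|)$. So it tends to zero in $L^2$.

*Step 2: Density.* Fix one function $h_0=e^{g^\eta}$ from Step 1. The map $\Phi_\infty(x)=-\int_x^0\rho_\infty$ is a homeomorphism onto its image. Let $j=\chi\circ\Phi_\infty$, where $\chi$ is real, smooth and compactly supported in $\Phi_\infty(\operatorname{int}D)$.

Step 1 applies to $\eta+t\,dj$ for all real $t$, and $g^{dj}=-2\pi i\,\mathcal Cj$ is bounded. Differentiating at $t=0$ gives $h_0\,\mathcal Cj\in\mathcal A$. Such $j$ span a dense subspace of $L^2(D)$, and $h_0$ is bounded. Hence $h_0\mathcal H(D)\subset\mathcal A$.

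Finally, let $f=\mathcal Cj$ with $j$ smooth and compactly supported in $\operatorname{int}D$. The function $f/h_0$ is bounded and holomorphic off a compact subinterval of $D$. So it is a constant plus an element of $\mathcal H(D)$, and $f\in\mathcal A$. These functions $f$ are dense. $\square$

Define an inner product on $\mathcal H(D)$ by
$$
\langle f,f\rangle=\int_{\mathbb R\setminus D}|f|^2v_\infty\,dx+\int_D\int_0^1\bigl|f_+(x)e^{-i\pi y}+f_-(x)e^{i\pi y}\bigr|^2V(x,y)\,dy\,dx.\tag{2.4}
$$
Its norm is equivalent to the original one. Let $S$ be its reproducing kernel, and define $S_n$ by (1.6).

**Theorem 2.4.** *Under assumptions* (A), (B), (C), *$S_n\to S$ locally uniformly on $(\mathbb R\setminus D)^2$. Moreover, for each $y\in\mathbb R\setminus D$,*
$$
\sqrt{v_n}\,S_n(\cdot,y)\to\sqrt{v_\infty}\,S(\cdot,y)\quad\text{in }L^2(\mathbb R\setminus D).
$$

*Proof.* Write $(\cdot,\cdot)_n$ for the inner product of $L^2(\mathbb R,v_n\,dx)$.

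*Step 1: Inner products.* Suppose that $u_n\in\mathcal U_n$ and that the companions $f_n$ converge weakly to $f$ in $\mathcal H(D)$. We claim that
$$
(u_n,T_nh)_n\to\langle f,h\rangle\qquad\text{for all }h\in\mathcal H(D).\tag{2.5}
$$
The $u_n$ are bounded in $L^2(\mathbb R)$. Off $D$ the integrand is $f_n\bar hv_n$, and the convergence is clear.

On $D$ we have $|T_nh|\le|h_+|+|h_-|$. By dominated convergence we may replace $v_n$ by $V(x,\Phi_n(x))$. We may then replace $V$ by a Fejér mean in $y$, with an error that is small uniformly in $n$. It remains to find the weak limits of $u_ne^{i\pi l\Phi_n}$ in $L^2(D)$ for odd $l$.

For $l=\pm1$ they are $f_\pm$. For $l=2k+1\ge3$ and $\chi\in L^2(D)$,
$$
\int u_ne^{i\pi l\Phi_n}\chi=\int_{\mathbb R}(f_n)_+\,\chi e^{2\pi ik\Phi_n}\to0
$$
by Proposition 2.1, because the product of two elements of $H^2_+$ has integral zero. The case $l\le-3$ is symmetric. This proves (2.5).

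*Step 2: Approximating sequences.* For $h\in\mathcal H(D)$ choose $u_n^h\in\mathcal U_n$ with $u_n^h-T_nh\to0$, by Proposition 2.3. The companions satisfy
$$
(f_n^h)_\pm=h_\pm+\mathbf 1_Dh_\mp e^{\pm2\pi i\Phi_n}+o(1)\quad\text{in }L^2(\mathbb R).
$$
So $f_n^h\to h$ weakly, by Proposition 2.1. Then (2.5) gives $(T_nh,T_nh)_n\to\langle h,h\rangle$.

*Step 3: The kernels.* Let $u_n\in\mathcal U_n$ have companion $S_n(\cdot,y)$. By (1.5) and Proposition 1.2, $(u_n,u_n)_n=S_n(y,y)$ is bounded, and so are the companions. Let $f$ be a weak limit of a subsequence of them. Along this subsequence, for every $h$,
$$
h(y)=\lim f_n^h(y)=\lim(u_n^h,u_n)_n=\langle h,f\rangle .
$$
Hence $f=S(\cdot,y)$, and the whole sequence converges weakly. The kernels $S_n$ are holomorphic and locally bounded, so they converge locally uniformly.

Finally, by Steps 1 and 2,
$$
(u_n-T_nf,\,u_n-T_nf)_n\to S(y,y)-2S(y,y)+S(y,y)=0.
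$$
Restricting the integral to $\mathbb R\setminus D$ gives the last claim. $\square$

## 3. Main result

We now compute the kernel $S$ in three cases. In each of them it is convenient to multiply the elements of $\mathcal H(D)$ by a function $G$:
$$
D=E,\ \ G=\zeta^M;\qquad D=(-\infty,0],\ \ G=e^{-2\sqrt x};\qquad D=(-\infty,0],\ \ G=1 .
$$
We equip $G\mathcal H(D)$ with the inner product
$$
\langle F,F\rangle=\tau\int_0^\infty|F|^2+\int_D\Bigl(|F_+|^2+|F_-|^2+2\operatorname{Re}(\kappa F_+\overline{F_-})\Bigr)+\tau'\int_{-\infty}^{-1}|F_+|^2.\tag{3.1}
$$
The last term is omitted when $D$ is the half-line.

**Proposition 3.1.** *Let $D=(-\infty,0]$. On $\mathbb R_+^2$, the reproducing kernel of $\mathcal H(D)$ is $K^{\rm tail}/\tau$, and that of $e^{-2\sqrt x}\mathcal H(D)$ is $K^{\rm Mac}/\tau$. The parameters are given by (1.3).*

*Proof.* The identity $\int_0^\infty t^{-1/2+im}(t+x)^{-1}dt=\pi x^{-1/2+im}/\cosh\pi m$ shows that $\mathcal H(D)$ consists of the functions
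$$
F(x)=\int_{\mathbb R}\widehat F(m)\,x^{-1/2+im}\,\frac{dm}{2\pi},\qquad \widehat F(m)\cosh\pi m\in L^2 .
$$
On $D$ the boundary values of $x^{-1/2+im}$ are $\mp ie^{\mp\pi m}|x|^{-1/2+im}$. By Plancherel's theorem and (1.3),
$$
\langle F,F\rangle=\int|\widehat F(m)|^2\,(2\cos2\pi\mu+2\cosh2\pi m)\,\frac{dm}{2\pi}.\tag{3.2}
$$
So the reproducing kernel, multiplied by $\tau$, equals
$$
\frac1{\sqrt{xy}}\int k(m)\Bigl(\frac xy\Bigr)^{im}\frac{dm}{2\pi},\qquad k(m)=\frac{\tau}{2\cos2\pi\mu+2\cosh2\pi m}.\tag{3.3}
$$
This is (0.1), by the classical integral
$$
\int_{\mathbb R}\frac{e^{imu}\,dm}{\cos2\pi\mu+\cosh2\pi m}=\frac{\sinh\mu u}{\sin2\pi\mu\,\sinh(u/2)}.\tag{3.4}
$$

For the second claim consider the transform
$$
(\mathcal B_\mu\phi)(x)=\frac1\pi\int_0^\infty K_{2\mu}(2\sqrt{tx})\,\phi(t)\,dt,\qquad \phi\in L^2(\mathbb R_+).
$$
With $s=\frac12-im$ we have
$$
\widehat{\mathcal B_\mu\phi}(m)=\frac{\Gamma(s+\mu)\Gamma(s-\mu)}{2\pi}\int_0^\infty\phi(t)t^{-s}dt .
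$$
The squared modulus of the first factor is $(2\cos2\pi\mu+2\cosh2\pi m)^{-1}$. By (3.2), $\mathcal B_\mu$ is unitary from $L^2(\mathbb R_+)$ onto $\mathcal H(D)$.

The function $\phi$ vanishes on $(0,1)$ exactly when $\int\phi(t)t^{-s}dt$ belongs to the Hardy space of the half-plane $\operatorname{Re}s>\frac12$. Since $|\operatorname{Re}\mu|<\frac12$, the ratio
$$
\frac{\Gamma(s+\mu)\Gamma(s-\mu)}{\Gamma(s+\frac14)\Gamma(s-\frac14)}
$$
and its inverse are bounded and holomorphic there. Hence $\mathcal B_\mu L^2(1,\infty)=\mathcal B_{1/4}L^2(1,\infty)$.

Now $K_{1/2}(2\sqrt x)=\frac{\sqrt\pi}2x^{-1/4}e^{-2\sqrt x}$. In the variable $\sqrt t$, the transform $\mathcal B_{1/4}$ is therefore a Laplace transform, and translation by $1$ corresponds to multiplication by $e^{-2\sqrt x}$. It follows that $\mathcal B_\mu L^2(1,\infty)=e^{-2\sqrt x}\mathcal H(D)$.

The reproducing kernel of this subspace is thus $\pi^{-2}\int_1^\infty B(tx)B(ty)\,dt$. Put $\widetilde B=xB'$. Bessel's equation $x\widetilde B'=(\mu^2+x)B$ gives
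$$
\frac d{dt}\bigl(\widetilde B(tx)B(ty)-B(tx)\widetilde B(ty)\bigr)=(x-y)B(tx)B(ty),
$$
and integration yields (0.2) divided by $\tau$. $\square$

Next let $D=E$ and fix $M\ge0$. Define $\mu'\in[0,\frac12)\cup i\mathbb R_+$ by
$$
2\cos2\pi\mu'=\tau'-2\operatorname{Re}(\kappa e^{-2\pi iM}),\tag{3.5}
$$
and put
$$
\varphi_s(x)=x^{-s-1}\Bigl(1+\frac1x\Bigr)^{\mu'}{}_2F_1\Bigl(s+1+\mu+\mu',\,s+1-\mu+\mu';\,2s+2;\,-\frac1x\Bigr),
$$
$$
d_s=\frac{4\pi^2\,\Gamma(2s+1)\Gamma(2s+2)}{\prod\Gamma(s+1\pm\mu\pm\mu')}.
$$
The product is over the four choices of signs.

**Proposition 3.2.** *The functions $\varphi_s$, $s=M,M+1,\dots$, form an orthogonal basis of $\zeta^M\mathcal H(E)$, and $\langle\varphi_s,\varphi_s\rangle=d_s$.*

*Proof.* The function $\varphi=\varphi_s$ solves
$$
\bigl(x(1+x)\varphi'\bigr)'-\Bigl(\frac{\mu^2}x-\frac{\mu'^2}{1+x}\Bigr)\varphi=s(s+1)\varphi\tag{3.6}
$$
and is real on $\mathbb R_+$. The exponents are $\pm\mu$ at $0$ and $\pm\mu'$ at $-1$, and their real parts exceed $-\frac12$. Hence $\varphi\in\zeta^M\mathcal H(E)$.

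Let $\psi^+$ be the solution of (3.6) in the upper half-plane equal to $\varphi_-+\kappa\varphi_+$ on $E$. Let $\psi^-(x)=\overline{\psi^+(\bar x)}$ in the lower half-plane. We claim that, for $F\in\zeta^M\mathcal H(E)$,
$$
\langle F,\varphi\rangle=\int_{\mathbb R}(F_+\psi^++F_-\psi^-)\,dx.\tag{3.7}
$$
On $E$ the integrands agree by (3.1).

Let $\mathcal M$ be the monodromy of (3.6) around $0$, suitably oriented. Its eigenvalues are $e^{\pm2\pi i\mu}$, so $\mathcal M+\mathcal M^{-1}=2\cos2\pi\mu$. On $\mathbb R_+$ we get
$$
\psi^++\psi^-=(\mathcal M+\kappa+\mathcal M^{-1}+\bar\kappa)\varphi=\tau\varphi .
$$
For $x<-1$ write $\varphi_\pm=e^{\mp i\pi(s+1)}\chi$ and $F_\pm=e^{\mp i\pi(s+1)}F_0$, where $\chi$ is real. The same computation with the monodromy around $-1$ gives
$$
F_+\psi^++F_-\psi^-=\bigl(2\cos2\pi\mu'+2\operatorname{Re}(\kappa e^{-2\pi iM})\bigr)F_0\chi=\tau'F_+\overline{\varphi_+}.
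$$
This proves (3.7).

At infinity $\psi^+=\lambda x^s+o(x^s)$ for some $\lambda$. Suppose that $F=Ax^{-s-1}+O(x^{-s-2})$. The products $F\psi^\pm$ are of Hardy class $H^1$ in half-discs, so the two parts of (3.7) can be moved to large semicircles. We obtain
$$
\langle F,\varphi_s\rangle=2\pi A\operatorname{Im}\lambda.\tag{3.8}
$$

The Wronskian $x(1+x)((\psi^+)'\varphi-\psi^+\varphi')$ is constant, and at infinity it equals $(2s+1)\lambda$. For $\mu\ne0$, let $A_0,B_0$ be the coefficients of $x^{\mu}$, $x^{-\mu}$ in the expansion of $\varphi$ at $0$. Evaluating the Wronskian on $E$ near $0$ gives
$$
(2s+1)\lambda=-4i\mu\sin(2\pi\mu)A_0B_0 .
$$
By Gauss's connection formula,
$$
A_0B_0=\frac{\Gamma(2s+2)^2\,\Gamma(2\mu)\Gamma(-2\mu)}{\prod\Gamma(s+1\pm\mu\pm\mu')}.
$$
Hence $2\pi\operatorname{Im}\lambda=d_s$. For $\mu=0$ this follows by continuity.

Formula (3.8) now gives the orthogonality relations and the norms. It also shows, by induction, that a function orthogonal to all the $\varphi_s$ has zero expansion at infinity. $\square$

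For $x<-1$ we write $\varphi_s(x)$ for the real number $e^{i\pi M}(\varphi_s)_+(x)$. Define on $\mathbb R\setminus E$
$$
K^{\rm hyp}(x,y)=\sqrt{v(x)v(y)}\sum_{s\in M+\mathbb Z_{\ge0}}\frac{\varphi_s(x)\varphi_s(y)}{d_s}
=\sqrt{v(x)v(y)}\;\frac{\varphi_{M-1}(x)\varphi_M(y)-\varphi_M(x)\varphi_{M-1}(y)}{d_M\,(x-y)}.\tag{3.9}
$$
To get the second form, note that multiplication by $x$ is symmetric for (3.1). This yields a recurrence
$$
x\varphi_s=\varphi_{s-1}+b_s\varphi_s+\frac{d_s}{d_{s+1}}\varphi_{s+1}
$$
for $s=M+1,M+2,\dots$. Coefficient by coefficient in $1/x$ it is a rational identity in $s$, so it also holds for $s=M>0$. The sum then telescopes. For $M=0$ the second form is understood by continuity.

**Theorem 3.3.** *Consider the ensemble (1.2), with any background of the form (1.1), and assume (1.4).*

(i) *If $M$ is fixed, then $K_n\to K^{\rm hyp}$ locally uniformly on $(\mathbb R\setminus E)^2$.*

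(ii) *If $M\to\infty$, then $M^{-2}K_n(x/M^2,y/M^2)\to K^{\rm Mac}(x,y)$ locally uniformly on $\mathbb R_+^2$. The largest eigenvalue satisfies*
$$
\operatorname{Prob}\{M^2x_{\max}\le t\}\to\det(1-K^{\rm Mac})_{L^2(t,\infty)},\qquad t>0 .
$$

(iii) *If $s_n/\ell\to\infty$ and $s_n(1+M)^2\to0$, then $s_nK_n(s_nx,s_ny)\to K^{\rm tail}(x,y)$ locally uniformly on $\mathbb R_+^2$. For each $y$ the convergence also holds in $L^2(\mathbb R_+,dx)$.*

*In each case the corresponding point processes converge in distribution.*

*Proof.* Put $s_n=1$ in case (i) and $s_n=M^{-2}$ in case (ii). Take $\sigma_n,v_n$ from Proposition 1.1 and measure lengths in units of $s_n$. This changes the potential only by a constant.

Assumption (A) holds because $\nu$ is doubling. In case (i), assumption (B) holds with $\Lambda_n=N$ and $\rho_\infty=\rho$. In the other cases it holds with $\Lambda_n=(s_n/\ell)^\gamma$ and $\rho_\infty=r(0)|x|^{\gamma-1}$. In case (ii) the condition $\Lambda_n\to\infty$ follows from (1.4).

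The functions $\zeta(s_nx)^M$ converge to $G=\zeta^M$, $e^{-2\sqrt x}$ and $1$ in the three cases. On $D$, the functions $M\Phi^\omega(s_nx)$ converge to a continuous function $\vartheta$ with $G_\pm=e^{\pm i\pi\vartheta}$. By Proposition 1.1, assumption (C) holds with
$$
v_\infty=v|G|^2,\qquad V(x,y)=W(y+\vartheta(x)).
$$
The substitution $F=Gf$ turns (2.4) into (3.1). The convergence of the kernels now follows from Theorem 2.4 and Propositions 3.1 and 3.2. It implies the convergence of the processes.

In case (ii), the diagonal of the rescaled kernel is at most $C/x^2$, by (1.7). Hadamard's inequality then allows us to pass to the limit in the Fredholm series on $(t,\infty)$. $\square$

The extreme characters of $U(\infty)$ are indexed by Voiculescu parameters, among which are two sequences $\alpha_i^\pm$. Borodin and Olshanski consider a family of characters $\chi_{z,z',w,w'}$. Their result [BO, Theorem 10.1], after a shift of the variable by $\frac12$, contains the following statement. Under the spectral measure of $\chi_{z,z',w,w'}$, the points $\alpha_i^+$ and $-1-\alpha_i^-$ form a determinantal process with kernel (3.9), where
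$$
2M=z+z'+w+w',\quad 2\mu=z-z',\quad 2\mu'=w'-w,\quad \tau=4\sin\pi z\sin\pi z',\quad \tau'=4\sin\pi w\sin\pi w'.
$$
Comparing parameters, we obtain the next result.

**Corollary 3.4.** *Let $W=1$ and $\tau'>0$, and let $2M$ be a fixed nonnegative integer. The outliers converge in distribution to $\{\alpha_i^+\}\cup\{-1-\alpha_i^-\}$ under the spectral measure with parameters*
$$
(z,z',w,w')=\bigl(\tfrac14+\mu,\ \tfrac14-\mu,\ M-\tfrac14-\mu',\ M-\tfrac14+\mu'\bigr).
$$

**Comments.** 1) The choice of $W$ gives any $a\in(0,\frac12)$, and the choice of $\tau$ then gives any admissible $\mu$. The kernel (0.2) depends on $a$ only through $\cos2\pi a$. So Theorem 3.3 produces every Macdonald kernel of [P.V] with $z+z'\notin\mathbb Z$. The remaining ones are limits of these, and are reached along diagonal sequences of ensembles. The same holds for the kernels (0.1).

2) For $\tau,\tau'\ge2$, the parameters in Corollary 3.4 satisfy $z'=\bar z$ and $w'=\bar w$. The spectral measure is then that of the representation $T_{zw}$ studied in [BO].

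3) The ensembles give the symmetric blocks of the $J$-symmetric kernels of [P.V] and [BO]. We do not obtain the blocks that couple the $\alpha$-coordinates with the $\beta$-coordinates.

## 4. The number of outliers

Let $X_n$ be the number of positive eigenvalues in (1.2), and put $L_n=-\log\bigl(\ell(1+M)^2\bigr)$. By (1.4), $L_n\to\infty$. For $t\ge0$ define $\mu_t$ by (1.3) with $t\tau$ in place of $\tau$. Thus $\mu_1=\mu$ and $\mu_0=a$.

**Theorem 4.1.** *For every $t\ge0$,*
$$
\log\mathbb E\,t^{X_n}=(\mu^2-\mu_t^2)L_n+o(L_n).
$$
*In particular,*
$$
\operatorname{Prob}\{X_n=0\}=\bigl(\ell(1+M)^2\bigr)^{zz'+o(1)}.
$$
*Further, $\mathbb EX_n\sim c_1L_n$ and $\operatorname{Var}X_n\sim c_2L_n$, where $c_1=\frac1{2\pi}\int k$ and $c_2=\frac1{2\pi}\int k(1-k)$, with $k$ as in (3.3). The variable $X_n$ is asymptotically normal. In the basic case*
$$
zz'=\frac5{144},\qquad c_1=\frac1{6\sqrt3\,\pi},\qquad c_2=\frac2{9\sqrt3\,\pi}-\frac1{6\pi^2}.
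$$

*Proof.* Regard $K_n$ as an operator in $L^2(\mathbb R_+)$. Let $s_n$ be as in Theorem 3.3(iii), and let $\widetilde K_n$ be the rescaled operator. Its columns $\widetilde K_n(\cdot,y)$ converge in $L^2$, and their squared norms are at most $\widetilde K_n(y,y)\le C/y$. Since $\|\widetilde K_n\|\le1$, it follows that $\widetilde K_n\to K^{\rm tail}$ strongly. Hence, for $p\ge2$,
$$
s_nK_n^p(s_n,s_n)=\bigl(\widetilde K_n^{p-2}\widetilde K_n(\cdot,1),\ \widetilde K_n(\cdot,1)\bigr)\to\frac1{2\pi}\int k(m)^p\,dm .
$$
The same limit holds for $p=1$.

The sequence $s_n$ is arbitrary. So the convergence is uniform over the range $L_n\ell\le s\le(1+M)^{-2}/L_n$, whose logarithmic length is $L_n-2\log L_n$. By (1.7), the rest of $\mathbb R_+$ contributes $O(\log L_n)$ to the trace. Therefore
$$
L_n^{-1}\operatorname{tr}K_n^p\to\frac1{2\pi}\int k^p,\qquad p=1,2,\dots\tag{4.1}
$$
This gives the mean and the variance. The variable $X_n$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $K_n$. Its variance tends to infinity, so it is asymptotically normal.

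The spectrum of $K_n$ and the range of $k$ lie in an interval $[0,1-c]$, by Corollary 1.3. On this interval the function $\lambda^{-1}\log(1+(t-1)\lambda)$ is a uniform limit of polynomials. So (4.1) gives
$$
\frac{\log\mathbb E\,t^{X_n}}{L_n}=\frac{\log\det(1+(t-1)K_n)}{L_n}\to\int\log\frac{\cos2\pi\mu_t+\cosh2\pi m}{\cos2\pi\mu+\cosh2\pi m}\,\frac{dm}{2\pi}.
$$
By (3.4) at $u=0$, the derivative of the last integral in $\mu_t$ is $-2\mu_t$. The integral therefore equals $\mu^2-\mu_t^2$. The constants $c_1,c_2$ are its first two derivatives in $\log t$ at $t=1$. In the basic case $2\pi\mu_t=\arccos(t/2)$, which gives the stated values. $\square$

For example, take the basic case with $M$ fixed. The probability that no eigenvalue is positive is $n^{-5/144+o(1)}$ for the uniform background, and $n^{-5/216+o(1)}$ for the semicircle.

## 5. Other temperatures

In this section the background is the arcsine law and there is a wall at $-1$. Fix $\beta>0$ and $M\ge0$ with $\beta(M+1)>1$, and consider the density
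$$
\text{const}\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n|\zeta(x_i)|^{\beta(n+M)},\qquad x_i\ge-1.\tag{5.1}
$$
The condition on $M$ ensures integrability. For $\beta=2$ this is (1.2) with $\nu=\omega$, $W=1$, $\tau=1$ and $\tau'=0$. As before, $X_n$ is the number of positive particles.

We use $\zeta\in(0,1)$ as a coordinate on $\mathbb R_+$, so that $x=(1-\zeta)^2/4\zeta$. Let $t_1,\dots,t_m\in E$ have density proportional to $\prod_{i<j}|t_i-t_j|^\beta$, and put
$$
P_m(\zeta)=(4\zeta)^m\prod_j(x-t_j).
$$
We need three known facts about this Jacobi ensemble.

**(J1)** By Selberg's integral and Stirling's formula, the numbers
$$
A_m=\frac{4^{\beta m(m-1)/2}}{m!}\int_{E^m}\prod_{i<j}|t_i-t_j|^\beta\,dt
$$
satisfy $c\,m^{\beta/2-1}\le A_m/A_{m-1}\le C\,m^{\beta/2-1}$.

**(J2)** The finite-dimensional distributions of $\log P_m$ converge to those of a Gaussian process $Y$ with
$$
\mathbb EY(\zeta)=\Bigl(\frac12-\frac1\beta\Bigr)\log(1-\zeta^2),\qquad \operatorname{Cov}(Y(\zeta),Y(\zeta'))=-\frac2\beta\log(1-\zeta\zeta').
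$$
This is the central limit theorem for analytic linear statistics, with zero potential and two hard edges. By [BG, Proposition 1.1] the cumulants of order at least $3$ tend to zero, and the first two are given by the loop equations of [BG, §3]. Consequently
$$
\mathcal G:=\mathbb E\,e^{\beta\sum_{i=1}^kY(\zeta_i)}=\prod_i(1-\zeta_i^2)^{-1-\beta/2}\prod_{i<j}(1-\zeta_i\zeta_j)^{-2\beta}\ge1 .
$$

**(J3)** Let $\xi_0,\xi_1,\dots$ be independent variables in $(-1,1)$. For even $j$ the density of $\xi_j$ is proportional to $(1-\xi^2)^{\beta j/4}$, and for odd $j$ to $(1-\xi)^{\beta(j-1)/4+1}(1+\xi)^{\beta(j+1)/4-1}$. Put
$$
y_0=\zeta,\qquad y_{j+1}=\zeta\,\frac{y_j-\xi_j}{1-\xi_jy_j}.
$$
Then the random function $P_m$ can be realized as
$$
P_m=(1+y_J)\prod_{j<J}(1-\xi_jy_j),\qquad J=2m-1.\tag{5.2}
$$
This is [KN, Theorem 2] combined with the Szegő recursion, with the Verblunsky coefficients listed in reverse order. The reversal does not change the polynomial. Indeed, it equals $(1,1)Z\Xi_{J-1}Z\cdots\Xi_0Z(1,1)^T$, where the matrices $Z=\operatorname{diag}(\zeta,1)$ and $\Xi_j=\left(\begin{smallmatrix}1&-\xi_j\\-\xi_j&1\end{smallmatrix}\right)$ are symmetric.

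The next proposition compares the moments of $P_m$ with their Gaussian limits, uniformly in the number of factors. The idea of viewing such polynomials as conditional approximations of a Gaussian limit appears in [CN] for the circular ensemble.

**Proposition 5.1.** (a) *For all $m\ge0$, $k\ge1$ and $\zeta_1,\dots,\zeta_k\in(0,1)$,*
$$
\mathbb E\prod_iP_m(\zeta_i)^\beta\le C^k\prod_i\max\Bigl(1-\zeta_i,\frac1{m+1}\Bigr)^{-1-\beta/2}\prod_{i<j}(1-\zeta_i\zeta_j)^{-2\beta}.
$$
(b) *Let $\varepsilon>0$. If $m$ is large, $1\le k\le\log^3m$ and $1-\zeta_i\ge m^{\varepsilon-1}$ for all $i$, then $\mathbb E\prod_iP_m(\zeta_i)^\beta\ge c^k\mathcal G$.*

*Proof.* Put $t=1-\zeta$, and let $\mathcal F_j$ be generated by $\xi_0,\dots,\xi_{j-1}$. For $j\ge1$ the beta laws in (J3) satisfy
$$
|\mathbb E\xi_j|\le C/j,\qquad \mathbb E\log(1\pm\xi_j)\ge-C/j .
$$
After centering they are sub-Gaussian with variance proxy $C/j$ [MA]. Hence
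$$
\mathbb E\,e^{u\xi_j+\lambda\xi_j^2}\le e^{C(|u|+u^2+\lambda)/j},\qquad u\in\mathbb R,\quad 0\le\lambda\le cj .
$$

*Step 1: The size of $y_j$.* For $|y|,|\xi|<1$ we have
$$
\Bigl(\frac{y-\xi}{1-\xi y}\Bigr)^2\le y^2-2\xi y(1-y^2)+C\xi^2 .
$$
So for $0\le\lambda\le ctj$, with $c$ small,
$$
\mathbb E\bigl[e^{\lambda y_{j+1}^2}\mid\mathcal F_j\bigr]\le \exp\bigl(\lambda\zeta^2(1+C\lambda/j)y_j^2+C\lambda/j\bigr)\le\exp\bigl(\zeta\lambda y_j^2+C\lambda/j\bigr).
$$
Iterate this from $\lceil j/2\rceil$ to $j$, using the concavity of $u\mapsto u^\zeta$. The logarithm of the conditional expectation of $e^{\lambda y_j^2}$ is at most $\lambda\zeta^{\lfloor j/2\rfloor}+C\lambda/(tj)$. Thus, with a smaller $c$,
$$
\mathbb E\bigl[\exp(c\,tj\,y_j^2)\mid\mathcal F_{\lceil j/2\rceil}\bigr]\le C,\qquad j\ge1.\tag{5.3}
$$

For fixed $\zeta$ we have $\log(1-\xi_jy_j)=-\xi_jy_j+O(\xi_j^2y_j^2)$ and $\mathbb Ey_j^2=O(1/j)$. So $\sum_j\log(1-\xi_jy_j)$ converges in $L^1$: it is an $L^2$-bounded martingale plus an absolutely convergent series. By (5.2) its sum is the limit of $\log P_m$ in probability. We may therefore take this sum as the process $Y$ of (J2). Then
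$$
Y-\log P_m=\sum_{j\ge J}\log(1-\xi_jy_j)-\log(1+y_J).\tag{5.4}
$$

*Step 2: The upper bound.* Suppose that $tJ\ge1$. By concavity, $\log(1-\xi y)\ge|y|\log(1-\xi\operatorname{sgn}y)$. Use $|y_j|\le1$ for $j<2J$ and (5.3) for $j\ge2J$. We get
$$
\mathbb E[Y-\log P_m\mid\mathcal F_J]\ge-C-C\sum_{j\ge2J}j^{-1}(tj)^{-1/2}\ge-C .
$$
If $\zeta_i\le1-1/J$ for all $i$, the conditional Jensen inequality now gives $\mathbb E\prod P_m(\zeta_i)^\beta\le C^k\mathcal G$.

In general, for $m\ge2$, replace each $\zeta_i$ by $\min(\zeta_i,1-1/J)$. Since $\zeta^{-m}P_m(\zeta)$ decreases in $\zeta$, this costs at most a factor $C^k$. It can only decrease the factors $(1-\zeta_i\zeta_j)^{-2\beta}$. For $m\le1$ use $P_m\le4$. This proves (a).

*Step 3: The lower bound.* Now $tJ\ge m^\varepsilon$. By (5.3), outside an event of probability $Cm\exp(-cm^{\varepsilon/2})$ we have
$$
|y_j|\le(tj)^{-1/4}\quad\text{for all }j\ge J.
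$$
In that case $y_J$ and $\sum_{j\ge J}|y_j\mathbb E\xi_j|$ are $O(m^{-\varepsilon/4})$. The martingale sum
$$
\sum_{j\ge J}(\xi_j-\mathbb E\xi_j)\,y_j\,\mathbf 1\{|y_j|\le(tj)^{-1/4}\}
$$
is sub-Gaussian with variance proxy $Cm^{-\varepsilon/2}$.

Use $\log(1-u)\le-u$ in (5.4). We conclude that $Y(\zeta_i)-\log P_m(\zeta_i)\le1$ for all $i$, outside an event of probability at most $\exp(-m^{\varepsilon/3})$. Since $\mathbb Ee^{2\beta\sum Y(\zeta_i)}\le\exp(Ck^2\log m)$, the Cauchy–Schwarz inequality shows that this event contributes $o(1)$ to $\mathcal G$. Hence $\mathbb E\prod P_m(\zeta_i)^\beta\ge e^{-\beta k}\mathcal G/2$. $\square$

**Theorem 5.2.** *For the gas (5.1) the following holds as $n\to\infty$.*

(i) *If $\beta<2$, then*
$$
\frac{X_n}{\log^2n}\to\frac{2-\beta}{2\pi^2\beta}\ \text{ in probability},\qquad \frac{\log\operatorname{Prob}\{X_n=0\}}{\log^3n}\to-\frac{(2-\beta)^2}{12\pi^2\beta}.
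$$

(ii) *If $\beta=2$, then*
$$
\frac{X_n}{\log n}\to\frac1{3\sqrt3\,\pi}\ \text{ in probability},\qquad \frac{\log\operatorname{Prob}\{X_n=0\}}{\log n}\to-\frac5{72}.
$$

(iii) *If $\beta>2$, then $\sup_n\mathbb E\,t^{X_n}<\infty$ for every $t>0$, and $\inf_n\operatorname{Prob}\{X_n=0\}>0$.*

*Proof.* Part (ii) is Theorem 4.1 with $\gamma=\frac12$. For the other parts put
$$
L=\log n,\qquad b=1-\beta/2,\qquad Z_k=\frac{\operatorname{Prob}\{X_n=k\}}{\operatorname{Prob}\{X_n=0\}}.
$$

*Step 1: A gas with short-range interaction.* Integrate out the $n-k$ particles lying in $E$, and use $|x-x'|=|\zeta-\zeta'|(1-\zeta\zeta')/4\zeta\zeta'$. This gives
$$
Z_k=\frac{A_{n-k}}{k!\,A_n}\int_{(0,1)^k}\mathbb E\prod_iP_{n-k}(\zeta_i)^\beta\,\prod_{i<j}\bigl(|\zeta_i-\zeta_j|(1-\zeta_i\zeta_j)\bigr)^\beta\prod_i\zeta_i^{\beta(M+1)-2}(1-\zeta_i^2)\frac{d\zeta_i}4 .
$$
By (J1) and the bounds $(n/e)^k\le n!/(n-k)!\le n^k$, we have $A_{n-k}/A_n=e^{O(k)}n^{bk}$.

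Substitute $\zeta=\tanh(s/2)$. Then $1-\zeta$ is of order $e^{-s}$, $d\zeta=\frac12(1-\zeta^2)\,ds$, and
$$
\frac{|\zeta-\zeta'|}{1-\zeta\zeta'}=e^{-\phi(s-s')},\qquad \phi(s)=-\log\tanh\frac{|s|}2=2\sum_{l\ \rm odd}\frac{e^{-l|s|}}l,\qquad \int_{\mathbb R}\phi=\frac{\pi^2}2 .
$$
Let $Q(u)=b(1-u)$ for $u\le1$, and $Q(u)=2(1-u)$ for $u\ge1$. Proposition 5.1(a) gives
$$
Z_k\le\frac{C^k}{k!}\int_{\mathbb R_+^k}e^{-\beta\sum_{i<j}\phi(s_i-s_j)}\prod_ie^{LQ(s_i/L)}\zeta_i^{\beta(M+1)-2}\,ds_i.\tag{5.5}
$$
By Proposition 5.1(b), the reverse inequality holds with $c$ in place of $C$, provided that $n$ is large, $k=O(L^2)$, and the integral is restricted to $1\le s_i\le(1-\varepsilon)L$.

If $\beta>2$, then $b<0$, and the one-particle weight in (5.5) has a bounded integral. Since $\phi\ge0$, we get $Z_k\le C^k/k!$. This proves (iii). From now on let $\beta<2$.

*Step 2: The upper bound.* For real $h$ put
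$$
\Psi(h)=\frac1{\pi^2\beta}\int_0^\infty(Q(u)+h)_+^2\,du .
$$
We show that
$$
\limsup L^{-3}\log\sum_kn^{hk}Z_k\le\Psi(h).\tag{5.6}
$$
Let $\phi_0$ be a partial sum of the series for $\phi$, and let $I=\int\phi_0$. The function $\phi_0$ is bounded and positive definite. So, for every real $f\in L^2(\mathbb R)$,
$$
\sum_{i<j}\phi(s_i-s_j)\ge\sum_i(\phi_0*f)(s_i)-\frac I2\|f\|^2-\frac k2\phi_0(0).
$$
Take $f(s)=L(Q(s/L)+h)_+/(\beta I)$ for $s\ge0$. Put $f=f(0)$ on $[-\sqrt L,0]$, and $f=0$ further to the left. On $[-\sqrt L,\infty)$ the slope of $f$ is bounded, and $\phi_0$ decays exponentially. Hence
$$
\beta(\phi_0*f)(s)\ge L(Q(s/L)+h)_+-C,\qquad s\ge0 .
$$
Insert these estimates in (5.5), multiplied by $n^{hk}$. The remaining one-particle weight has integral $O(L)$. Therefore
$$
\log\sum_kn^{hk}Z_k\le\frac{\beta I}2\|f\|^2+O(L)=\frac{\pi^2}{2I}\Psi(h)L^3+o(L^3).
$$
Letting $I\to\pi^2/2$ gives (5.6).

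*Step 3: The lower bound.* Let $f(s)=2b(L-s)/\pi^2\beta$ on $[1,s_*]$, and $f=0$ elsewhere. Choose $s_*\in[(1-\varepsilon)L-1,(1-\varepsilon)L]$ so that $k=\int f$ is an integer. Cut $[1,s_*]$ into $k$ cells of unit $f$-mass, and choose one point in each, independently and with density $f$. The orderings of the points cancel the factor $1/k!$.

Apply Jensen's inequality to the reverse of (5.5). Since $\phi\ge0$, the mean interaction energy is at most $\frac12(f,\phi*f)\le\frac{\pi^2}4\|f\|^2$. Thus
$$
\log Z_k\ge\int b(L-s)f\,ds-\frac{\pi^2\beta}4\|f\|^2-\int f\log f\,ds-Ck=(1-\varepsilon^3)\Psi(0)L^3+o(L^3).
$$

*Step 4: Conclusion.* By Steps 2 and 3,
$$
-L^{-3}\log\operatorname{Prob}\{X_n=0\}=L^{-3}\log\sum_kZ_k\to\Psi(0)=\frac{b^2}{3\pi^2\beta}.
$$
Together with (5.6) this gives
$$
\limsup L^{-3}\log\mathbb E\,n^{hX_n}\le\Psi(h)-\Psi(0)
$$
for all real $h$. The function $\Psi$ is differentiable at $0$, with $\Psi'(0)=b/\pi^2\beta$. The exponential Chebyshev inequality, with small $h$ of either sign, shows that $X_n/L^2\to\Psi'(0)$ in probability. This proves (i). $\square$
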